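\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fpo}{\mathfrak{po}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Div}{div}
\newcommand{\ssec}{\subsection*}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}

\begin{document}

\title[Deformations of the antibracket: a short proof]{Deformations of the antibracket and of Hamiltonian superalgebras: a short proof}
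\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leites and Shchepochkina, continuing work of Kochetkov, listed the deformations of the Lie superalgebras $\fb_\lambda(n)$, a family containing the antibracket. They also singled out $(2|2)$ as the only superdimension in which $\fh(2n|m)$ has deformations besides quantization. We derive both classifications by one elementary method: pass to the isotropy subalgebra and test a cocycle on a few generators. The proof shows that the printed statements need three amendments, and it gives the complete answer in the amended cases.
\end{abstract}

\maketitle

\section{Introduction}

\ssec{1.1. The problem}
The ground field is $\C$, and all vector fields have polynomial coefficients. The infinitesimal deformations of a Lie superalgebra $\fg$, with even or odd parameter, form the superspace $H^2(\fg;\fg)$. The main theorem of \cite[sec.~2.2]{LS} gives this space for $\fg=\fb_\lambda(n)$, $n\ge2$, lists the cocycles, and says which combinations of them integrate. Its companion, announced in the abstract of \cite{LS}, concerns $\fh(2n|m)$. We prove both, with no locality or continuity assumption on cochains. The standard tools that we use are stated in the Appendix.

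\ssec{1.2. Earlier work}
The paper \cite{LS} omits the calculations and relies on Kochetkov's deposited manuscript \cite{Ko1}. Konstein, Smirnov and Tyutin treated smooth functions with compact support, for the Poisson bracket \cite{KST,KT1} and for the single value $\lambda=0$ \cite{KT2,KT3}. They analyse the integral kernel of a cocycle and then solve functional equations. Cheng and Kac \cite{CK} studied filtered deformations by Spencer cohomology. The $\fsl(n)$-decomposition in sec.~2.1 and the use of $\tau\xi_1\cdots\xi_n$ at $\lambda=-1$ go back to them.

Reduction to the isotropy subalgebra is classical \cite{F}. It is applied in \cite[sec.~3.3]{LS} to algebras whose adjoint module is coinduced. The later survey \cite{LS2}, the work closest to ours in method, combines it with long exact sequences. We have not seen \cite{Ko1} and have seen only parts of \cite{LS2}, so we compare statements with \cite{LS} only.

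\ssec{1.3. Main results}
These are the theorems of secs.~2.2 and 3.1. Two observations make their proofs short.

1) The elements on which a cocycle vanishes form a subalgebra. Up to one or two elements, the isotropy subalgebra of $\fb_\lambda(n)$ is generated by $\fsl(n)$ and four small modules, the same for all $n$ and $\lambda$. Schur's lemma leaves a few constants to determine. We need no defining relations and solve no differential or functional equations.

2) The algebra $\fb_\lambda(n)$ is the kernel of a divergence $\nabla$, which extends to a complex. This complex fails to be exact just at $\lambda=-1,\infty$. This accounts for the class at $\lambda=-1$, left unexplained in \cite{BKLS}.

The obstruction to mixing two deformations is then found by one contraction (sec.~2.8).

\ssec{1.4. Three amendments}
The printed statements cannot be proved literally, because they fail in the following places. Apart from these, the theorem of \cite[sec.~2.2]{LS} is proved as it stands.

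1) For $n=2$ and the parameter $\lambda=\frac{2a}{n(a-b)}$ of \cite{LS}, the value $-\frac32$ is not exceptional. The value $2$ is, with an odd extra class.

2) At $\lambda=\infty$ the algebra acquires an extra element, and there is no main cocycle. The superdimension of $H^2$ is $(2|0)$ for even $n$, as printed, but $(0|2)$ for odd $n$. The printed value $C(f,f)=2f$ should be $2nf$. For $n=2$ the printed cocycle is a coboundary and has to be replaced.

3) The superdimension $(2|2)$ is the only exception for \emph{even} parameters. Each of $\fh(2|1)$ and $\fh(2|3)$ has one extra \emph{odd} class. (For functions with compact support, extra cocycles in these superdimensions appear in \cite{KT1}.)

We do not treat the finite-dimensional algebras $\fh(0|m)$, for which \cite{LS} refers to Kochetkov; see \cite{Ko2}.

\section{Deformations of the Buttin superalgebra and of its deforms}

\ssec{2.1. The main deformation}
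Let $n\ge2$ and $\F=\C[q_1,\dots,q_n,\xi_1,\dots,\xi_n,\tau]$, with $q_i$ even and $\xi_i,\tau$ odd. Put
\[
E=\sum(q_i\pa_{q_i}+\xi_i\pa_{\xi_i}),\qquad \Delta=\sum\pa_{q_i}\pa_{\xi_i},\qquad \Phi=\sum q_i\xi_i,\qquad \Theta=\xi_1\cdots\xi_n .
\]
The pericontact superalgebra $\fm$ is $\F$ with reversed parity. It acts on $\F$ by the fields
\[
M_f=(2-E)(f)\,\pa_\tau-\sum\bigl(\pa_{q_i}f\,\pa_{\xi_i}+(-1)^{p(f)}\pa_{\xi_i}f\,\pa_{q_i}\bigr)-\chi(f)E,\qquad \chi(f)=(-1)^{p(f)}\pa_\tau f,
\]
and $[f,g]=M_fg+2\chi(f)g$. Here $p(f)$ is the parity in $\F$. By definition,
\[
\fg=\fb_\lambda(n)=\ker\nabla,\qquad \nabla=a\Delta+(aE-c)\pa_\tau,\qquad c=bn,\qquad \lambda=\frac{2a}{n(a-b)} .
\]
For $\lambda\neq0$ we take $a=1$, so that $c=n-2/\lambda$. For $\lambda=0$, the antibracket, we take $(a,b)=(0,1)$.

The conformal factor $\chi$ and the divergence $\Div M_f=2(-1)^{p(f)}((1-E)\pa_\tau f-\Delta f)$ are $1$-cocycles $\fm\to\F$. So is their combination $f\mapsto(-1)^{p(f)}\nabla f$, which is therefore a map of $\fg$-modules. Let $B$ be its image.

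\emph{Gradings.} Let $\F^{k,j}$ be spanned by the monomials of degree $k$ in $(q,\tau)$ and degree $j$ in $(\xi,\tau)$. Give $\fm^{k,j}$ the \emph{bidegree} $(k-1,j-1)$. The bracket respects bidegrees. In bidegree $(u,s)$ the standard degree is $u+s$, the parity is that of $s$, and
\begin{equation}\label{z}
z=a\tau+b\Phi\in\fg\quad\text{acts by}\quad (a+b)u+(a-b)s .
\end{equation}
Put $\sigma=\frac12(\tau-\Phi)$. The derivation $D=\ad\sigma$ multiplies $\fg^{k,j}$ by $j-1$.

The standard degree gives $\fg=\fg_-\oplus\fp$, where $\fp=\fg_{\ge0}$ and $\fg_-=\langle1,q_i,\xi_i\rangle$. On both $\fm$ and $\F$ the algebra $\fg_-$ acts by
\begin{equation}\label{neg}
M_1=2\pa_\tau,\qquad M_{q_i}=q_i\pa_\tau-\pa_{\xi_i},\qquad M_{\xi_i}=\xi_i\pa_\tau+\pa_{q_i}.
\end{equation}
Both modules are coinduced from one-dimensional $\fp$-modules, their \emph{fibres} (sec.~A.3). The fibre of $\F$ is trivial. On the fibre of $\fm$, an element $f$ acts by $2\chi(f)(0)$; thus $z$ acts by $-2a$.

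\emph{Decomposition.} Let $X^{k,j}=\ker\Delta\cap\C[q,\xi]\cap\F^{k,j}$; in particular, $X^{1,1}=\fsl(n)$. By the Poincar\'e lemma, $\ker\Delta=\im\Delta\oplus\C\Theta$ on $\C[q,\xi]$. By Pieri's rule, $X^{k,j}$ with $j<n$ is an irreducible $\fsl(n)$-module of highest weight $k\varpi_1+\varpi_{n-j}$, where $\varpi_n=0$. Also $\bigoplus_k X^{k,n}=\C\Theta$.

Put $f'=\pa_\tau f$ if $a=1$, and $f'=\Delta f$ if $a=0$. This is an odd derivation of $\fg$ with kernel $\bigoplus X^{k,j}$. For $a=1$ and $f_0,f_1\in\C[q,\xi]$,
\begin{equation}\label{nab}
\nabla(f_0+\tau f_1)=\Delta f_0+(E-c)f_1-\tau\Delta f_1 .
\end{equation}
So the image of this derivation is $\im\Delta$, enlarged by $\C\Theta$ exactly when $\lambda=\infty$. Hence
\begin{equation}\label{dec}
\fg=\bigoplus_{k\ge0,\ 0\le j<n}(X^{k,j}\oplus Y^{k,j})\ \oplus\ \C\Theta\quad(\oplus\ \C\tau\Theta\ \text{ if }\lambda=\infty).
\end{equation}
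Here $Y^{k,j}\subset\fg^{k+1,j+1}$ is the unique submodule that $f\mapsto f'$ maps isomorphically onto $X^{k,j}$, and $Y^{0,0}=\C z$. Put
\[
e=\Theta\ \text{ if }\lambda=1,\qquad e=\tau\Theta\ \text{ if }\lambda=\infty,\qquad e=0\ \text{ otherwise}.
\]
Let $z^*,\Theta^*,e^*$ be the coefficients of $z,\Theta,e$ in \eqref{dec}.

By \eqref{dec}, the spaces $\fg^{k,j}$ form vector bundles over the line $\lambda\ne\infty$. Move $(a,b)$ linearly, so that $z$ becomes $z+tw$ with $w\in\langle\tau,\Phi\rangle$ independent of $z$. Trivialize the bundles $\fsl(n)$-equivariantly, with $z+tw$ corresponding to $z$. The $t$-derivative of the bracket is the \emph{main cocycle} $M$. It has bidegree $(0,0)$, and
\begin{equation}\label{izM}
i_zM=\ad w .
\end{equation}

\ssec{2.2. The answer}
Call $\lambda$ \emph{exceptional} if it occurs in the following table. A tilde denotes the flat extension of a cochain from $\fp$ to $\fg$ (sec.~A.3).
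\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|l|}\hline
\lambda&n&\text{bidegree}&\text{singular cocycle }C\\ \hline
0&\ge2&(1,1)&C(f,g)=(-1)^{p(f)}Df\cdot Dg\\ \hline
-1&\ge2&(1,n+1)&C(f,g)=(4-\deg f-\deg g)fg\Theta+\tau\Delta(fg\Theta)\\
&&&\text{for } f,g\in\C[q];\ \text{zero on the other components}\\ \hline
1&\ge2&(1,1-n)&e^*\wedge D\\ \hline
\infty&\ge3&(0,-n)&e^*\wedge D\\ \hline
\infty&2&(0,-4)&e^*\wedge\wt{\Theta^*}\\ \hline
2&2&(1,-3)&\wt{(\Theta^*)^2}\\ \hline
\frac12&2&(-4,0)&\text{the Moyal cocycle of }\fh(2|2)\simeq\fb_{1/2}(2)\\ \hline
\end{array}
\]

\begin{Theorem}
Let $\fg=\fb_\lambda(n)$, $n\geq2$, and $H=H^2(\fg;\fg)$.

{\em 1)} If $\lambda$ is not exceptional, then $M$ is a basis of $H$.

{\em 2)} If $\lambda\neq\infty$ is exceptional, then $M,C$ is a basis. If $\lambda=\infty$, a basis consists of $C$ and a class $N$ of bidegree $(0,n)$. The parity of each class is that of the second entry of its bidegree.

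{\em 3)} These bases diagonalize the Cartan subalgebra $\langle\ad\tau,\ad q_i\xi_i\rangle$ of $\mathfrak{der}\,\fg$. For exceptional $\lambda\ne\infty$, the cocycle $kM+lC$ extends to a deformation if and only if $kl=0$. In every row but the last, $[f,g]+\hbar\,C(f,g)$ is a Lie bracket, where $\hbar$ has the parity of $C$.
\end{Theorem}

The proof occupies the rest of this section. By sec.~A.4 we may work with bihomogeneous cochains.

\ssec{2.3. Generators}
Let $f\in\fg^{0,j}$ and $g\in\fg^{1,n+1-j}$. Then $f\,\pa_{q_i}g=0$, as it has degree $n+1$ in $\xi$. Applying $\pa_{\xi_i}$ to this identity gives
\begin{equation}\label{top}
[f,g]=(2-j)f\,\pa_\tau g+f\Delta g=\kappa\, fg',
\end{equation}
where $\kappa=c-n+2$ if $a=1$, and $\kappa=1$ if $a=0$. Thus $\kappa=0$ exactly at $\lambda=1$.

\begin{Lemma}
{\em 1)} Let $\fq$ be the subalgebra generated by $\fsl(n)$, $X^{0,2}$, $X^{2,0}$, $X^{3,0}$ and $Y^{1,0}$. Then $\fp=\fq+\C z+\C e$.

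{\em 2)} $H^1(\fp;\C)\subset\langle z^*,e^*\rangle$, and $e^*$ vanishes on $[\fg,\fg]$.

{\em 3)} For $n=2$, $\Theta^*$ is a $1$-cocycle on $\fp$ with values in the line on which $z$ acts by $-2b$.

{\em 4)} Every derivation of $\fb_\infty(2)$ of bidegree $(0,-2)$ kills $\Theta$.
\end{Lemma}

\begin{proof}
1) The brackets $[\xi_1\xi_2,\,q_1^{k+1}\xi_3\cdots\xi_{j+1}]$ and $[q_2^2\xi_1,\,q_1^{k+1}]$ are nonzero. By irreducibility,
\begin{equation}\label{gen}
[X^{0,2},X^{k+1,j-1}]=X^{k,j}\quad(0<j<n),\qquad [X^{2,1},X^{k+1,0}]=X^{k+2,0}.
\end{equation}
So $\fq$ contains $X^{2,1}$, and then every $X^{k,j}\subset\fp$ with $j<n$. Since $[x,y]'=\pm[x,y']$ when $x'=0$, the same relations produce all $Y^{k,j}\neq Y^{0,0}$ from $Y^{1,0}$. If $n=2$, then $\Theta$ is a generator. If $n>2$ and $\lambda\ne1$, then $\Theta\in[X^{0,2},Y^{0,n-2}]$ by \eqref{top}.

2) A character of $\fp$ is supported on the trivial summands $z,\Theta,\tau\Theta$. By \eqref{top}, $\Theta\in[\fp,\fp]$ if $\lambda\ne1$, and $\Theta^*$ kills $[\fg,\fg]$ if $\lambda=1$. Let $\lambda=\infty$ and $[f,g]\in\fg^{1,n+1}=\C e$. By \eqref{top}, $[f,g]'=\pm\kappa fg''=0$ if $f\in\fg^{0,*}$, and $[f,g]'=\kappa f'g'-\kappa f'g'=0$ if $f,g\in\fg^{1,*}$. So $[f,g]=0$.

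3) By bidegree, the only bracket in $\fp$ with a $\Theta$-component is $[z,\Theta]=-2b\Theta$.

4) Suppose $F$ is such a derivation with $F\Theta=1$. Then $F1=0$ and $h=Fe\in\fsl(2)\oplus\C z$. Applying $F$ to $[1,e]=2\Theta$ and $[\Theta,e]=0$ gives $[h,1]=-2$ and $[h,\Theta]=2\Theta$. But $\fsl(2)$ kills both $1$ and $\Theta$, and $z$ multiplies both by $-2$.
\end{proof}

\ssec{2.4. Three sources of classes}
We have $\fm/\fg\simeq B$ and $\F^\fg=\C\subset B$. This gives exact sequences
\begin{gather}
H^1(\fg;\fm)\to H^1(\fg;B)\to H\xrightarrow{\ \rho\ }H^2(\fg;\fm),\label{ex1}\\
0\to(\F/B)^\fg\to H^1(\fg;B)\to H^1(\fg;\F)\to H^1(\fg;\F/B).\label{ex2}
\end{gather}
By sec.~A.3, $H^1(\fg;\F)=H^1(\fp;\C)$. Therefore
\begin{equation}\label{bound}
\dim H\le\dim(\F/B)^\fg+\dim H^1(\fp;\C)+\rk\rho .
\end{equation}
The middle term has just been bounded. We turn to the other two.

\begin{Lemma}
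The space $(\F/B)^\fg$ lies in the span of $\tau$ for $\lambda=0$, of $\tau\Theta$ for $\lambda=-1$, and of $\Theta$ for $\lambda=\infty$. Otherwise it is zero.
\end{Lemma}

\begin{proof}
If $a=0$, then $B=\C[q,\xi]$ and the claim follows from \eqref{neg}.

Let $a=1$ and $\nabla_1=\nabla+2\pa_\tau$. This operator supercommutes with \eqref{neg}, and $\nabla_1\nabla=0$ by \eqref{nab}. If a bihomogeneous $h\notin B$ is invariant modulo $B$, then $\fg_-$ kills $\nabla_1h$, so $\nabla_1h$ is constant. A nonzero constant would force $h\in\F^{1,1}$ and $2h=M_zh\in B$. Hence $\nabla_1h=0$.

Write $h=h_0+\tau h_1$. Then $\Delta h_1=0$, so by \eqref{nab} we may change $h$ modulo $B$ to get $h_1=\alpha\Theta$. Now $\Delta h_0+\alpha(n+2-c)\Theta=0$, and both terms must vanish. So $h\equiv\beta\Theta+\alpha\tau\Theta$, with $\alpha=0$ unless $c=n+2$. Finally, $\nabla(\tau\Theta)=(n-c)\Theta$, so $\Theta\in B$ unless $c=n$.
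\end{proof}

\ssec{2.5. Testing on generators}
\begin{Proposition}
We have $\rho=0$, except that $\rk\rho\le1$ for $n=2$ and $\lambda=\frac12,2,\infty$.
\end{Proposition}

\begin{proof}
Represent a class in $H$ by a bihomogeneous cocycle $Z$ with $\fsl(n)\subset\Rad Z$ and $L_zZ=0$ (secs.~A.1, A.2). Its image under $\rho$ is the class of the symbol $\omega(f,g)=Z(f,g)(0)$, where $f,g\in\fp$. The form $\omega$ pairs $\fg^{k,j}$ with $\fg^{K-k,J-j}$ for fixed $K,J\geq0$. By \eqref{z},
\begin{equation}\label{wt}
(a+b)(K-1)+(a-b)(J-1)=0 .
\end{equation}
Call two summands of $\fp$ in \eqref{dec} \emph{partners} if they are dual $\fsl(n)$-modules. By Schur's lemma, $\omega$ pairs only partners, with one constant for each pair. We shall use two facts.

(a) \emph{If $X^{0,2}\subset\Rad\omega$, then $\omega(Y^{0,1},Y^{1,0})=0$.} Let $x\in X^{0,2}$. By $x$-invariance, $\omega([x,y_1],y_2)$ is symmetric in the even elements $y_1,y_2\in Y^{1,0}$. It vanishes, because $X^{0,2}\otimes S^2Y^{1,0}$ has no invariants. By \eqref{gen}, $[X^{0,2},Y^{1,0}]\supset Y^{0,1}$.

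(b) \emph{If $f,g\in\fp$ commute, then $\nabla\wt\omega(f,g)$ vanishes at the origin.} Indeed, $\wt\omega$ is cohomologous to $Z$ as an $\fm$-valued cocycle. So the symbol of its image under $\fm\to\F$ is a coboundary with trivial coefficients.

We apply (b) with $f$ of degree $0$. Then $\varphi=\wt\omega(f,\cdot)$ supercommutes with the operators \eqref{neg}, and this determines $\varphi(g)$.

\smallskip
\emph{The case $n\ge3$.} The highest weights in \eqref{dec} show the following. The modules $X^{2,0}$ and $X^{3,0}$ have no partners. The only partner of $Y^{1,0}$ is $Y^{0,1}$. The partners of $X^{0,2}$ are $Y^{0,n-2}$ and, for $n\ge4$, $X^{0,n-2}$.

If $\omega(X^{0,2},Y^{0,n-2})\ne0$, then $\lambda=\infty$ by \eqref{wt}. By \eqref{top}, subtracting a multiple of the coboundary $\delta\Theta^*$ removes this pairing.

If $\omega(X^{0,2},X^{0,n-2})\ne0$, then $a=1$ and $c=n-2$. Put $\Xi=\xi_3\cdots\xi_n$. The elements $f=\xi_1\xi_2$ and $g=\tau\Xi$ lie in $\fp$ and commute. After scaling, $\varphi=\pa_{\xi_n}\cdots\pa_{\xi_3}$ on $\C[\xi]$. From $M_1g=2\Xi$ and $M_{\xi_i}g=\xi_i\Xi$ we get
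\[
\varphi(g)=(-1)^n\Bigl(\tau-\sum_{i\ge3}q_i\xi_i\Bigr),\qquad \nabla\varphi(g)=\pm2(n-2),
\]
contrary to (b).

So we may assume $X^{0,2}\subset\Rad\omega$, and then $\fq\subset\Rad\omega$ by (a). It remains to evaluate $\omega$ on $z$ and $e$. We have $\omega(z,z)=0$. If $e\neq0$, then $z$ and $e$ have $z$-weight $0$, while the fibre has weight $-2$. Hence $\omega=0$.

\smallskip
\emph{The case $n=2$, $K\le1$.} One argument must be $\Theta$, and the other is $\Theta$, $\tau\Theta$ or $z$. By \eqref{wt}, the first two possibilities leave one constant each, at $\lambda=2$ and $\lambda=\infty$ respectively. The third requires $\lambda=\infty$. It is excluded by Lemma 2.3(4), applied to the derivation $i_zZ$.

\smallskip
\emph{The case $n=2$, $K\ge2$.} Now $\lambda\ne2,\infty$ by \eqref{wt}, and $z,\Theta\in\Rad\omega$. The partners of $X^{2,0}$ are $\fsl(2)$, $Y^{1,1}$, $X^{2,0}$ and $Y^{2,0}$. Since $Y^{1,1}=[\Theta,Y^{2,0}]$ and $[\Theta,X^{2,0}]=\fsl(2)$, invariance under $\Theta$ gives $\omega(X^{2,0},Y^{1,1})=0$.

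If $\omega(X^{2,0},X^{2,0})\ne0$, then $a=1$ and $c=-1$. The elements $f=q_1^2$ and $g=\tau q_2^2-q_2^3\xi_2$ lie in $\fp$ and commute. After scaling, $\varphi=\frac12\pa_{q_2}^2$ on $\C[q]$. From $M_1g=2q_2^2$, $M_{q_1}g=q_1q_2^2$ and $M_{q_2}g=2q_2^3$ we get
\[
\varphi(g)=\tau-5q_2\xi_2,\qquad \nabla\varphi(g)=-4,
\]
contrary to (b).

The pairing of $X^{2,0}$ with $Y^{2,0}$ has $(K,J)=(5,1)$, so it leaves one constant, at $\lambda=\frac12$. It remains to show that $\omega=0$ when this constant is zero, that is, when $X^{2,0}\subset\Rad\omega$.

The partners of $Y^{1,0}$ are $Y^{0,1}$, covered by (a), and $Y^{1,0}$ itself. From $[X^{2,0},X^{0,1}]=X^{1,0}$ we get $Y^{1,0}\subset[X^{2,0},Y^{0,1}]$. By invariance,
\[
\omega(Y^{1,0},Y^{1,0})\subset\omega(Y^{0,1},[X^{2,0},Y^{1,0}])\subset\omega(Y^{0,1},X^{3,0})=0 .
\]
Thus $Y^{1,0}\subset\Rad\omega$. Finally, $y=3a\tau q_1+(2b-a)q_1\Phi$ lies in $Y^{1,0}$, and $[q_1^2,y]=2(a-2b)q_1^3$ is nonzero because $\lambda\ne2$. So $X^{3,0}\subset\Rad\omega$, and $\omega=0$ by Lemma 2.3(1).
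\end{proof}

For $\lambda\ne\infty$, inequality \eqref{bound} now gives $\dim H\le2$ at the exceptional values and $\dim H\le1$ elsewhere.

\ssec{2.6. The cocycles for $\lambda\neq\infty$}
If $M=\delta\phi$ with $\phi$ of bidegree $(0,0)$, then \eqref{izM} gives $\ad w=\pm\ad\phi(z)$. This is impossible, since $w\notin\fg$ and $\fm^{1,1}$ acts faithfully on $\fg_-$. The cocycles $M$ and $C$ have different bidegrees. So it suffices to show that each $C$ is a nontrivial cocycle.

\smallskip
$\lambda=0$. The algebra acts by derivations of the product of functions, and $C$ is the cup square of $D$ for this product. (This remark is credited to C.~Roger in \cite{LS}.) The element $1$ is central and $C(1,1)=1$, so $C$ is not a coboundary.

\smallskip
$\lambda=-1$. Define $\phi:\fg\to\fm$ by $\phi(f)=\tau\Theta f$. By bidegree, $\delta\phi$ vanishes unless one argument is in $\C[q]$ and the other is in $\C[q]$ or $\fg^{*,1}$. For $g\in\fg^{*,1}$,
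\[
M_g(\tau\Theta)=\tau\Theta\bigl((n+2-E)\pa_\tau g-\Delta g\bigr)=0,
\]
so $\delta\phi(g,\cdot)=0$. For $f,g\in\C[q]$,
\[
[f,\phi g]=(2-E)(f)\,g\Theta+\tau\sum g\,\pa_{q_i}f\,\pa_{\xi_i}\Theta .
\]
Symmetrizing gives $\delta\phi=\pm C$. The values of $C$ lie in $\fg$ by \eqref{nab}. It is nontrivial because no nonzero map $\fg\to\fg$ raises $j$ by $n+1$.

\smallskip
$\lambda=1$. We have $e^*\wedge D=\pm\delta(e^*\otimes\sigma)$ and $\nabla\sigma=-\frac12(n+c)\ne0$. So, up to a nonzero factor, $C$ is the image in \eqref{ex1} of $e^*\in H^1(\fg;B)$. The latter class is nonzero, as it is nonzero in $H^1(\fp;\C)$. By secs.~A.2 and A.3,
\begin{equation}\label{H1m}
\text{classes of bidegree $(u,s)$ in $H^1(\fg;\fm)$ come from $\fsl(n)$-invariant functionals on $\fg^{-u,-s}$.}
\end{equation}
There are none for $u=1$, so $C$ is nontrivial.

\smallskip
$\lambda=2$, $n=2$. Here $a=2b$, and $\Theta$ is odd in $\fg$. By Lemma 2.3(3), $(\Theta^*)^2$ is a cocycle with values in the fibre of $\fm$. It is nonzero on $(\Theta,\Theta)$, where every coboundary vanishes. Its flat extension has bidegree $(1,-3)$, so it takes values in $\C[q]\subset\fg$.

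\smallskip
$\lambda=\frac12$, $n=2$. We verify the known isomorphism with $\fh(2|2)$. In the coordinates $q,\xi,\sigma$, with $E_\xi=\sum\xi_i\pa_{\xi_i}$, we have $\nabla=\Delta+E_\xi\pa_\sigma$ and
\[
[f,g]=(1-E_\xi)(f)\,\pa_\sigma g+(-1)^{p(f)}\pa_\sigma f\,(1-E_\xi)(g)-\sum\bigl(\pa_{q_i}f\,\pa_{\xi_i}g+(-1)^{p(f)}\pa_{\xi_i}f\,\pa_{q_i}g\bigr).
\]
So $\fg$ is spanned by $f$, $\sigma f$, $A_f=\Delta(f\Theta)$ and $G_f=f\Theta-\sigma A_f$, for $f\in\C[q_1,q_2]$. On the labels of all four families, $A_f$ acts by the Poisson bracket with $\{q_1,q_2\}=1$. The other nonzero brackets are
\[
[\sigma f,g]=-fg,\qquad [\sigma f,G_g]=G_{fg},\qquad [f,G_g]=\sigma\{f,g\}-A_{fg}.
\]
Adjoin odd variables $\alpha,\beta$ with $\{\alpha,\beta\}=-1$ and $\{\alpha,\alpha\}=\{\beta,\beta\}=0$. Then
\[
f_0+f_1\alpha+f_2\beta+f_3\alpha\beta\ \longmapsto\ A_{f_0}+f_1+G_{f_2}+\sigma f_3
\]
induces $\fh(2|2)\simeq\fg$. It takes the standard degree to the first entry of the bidegree, and $2\alpha\beta$ to $z$. The Moyal cocycle is nontrivial by the opening of sec.~3.1.

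\ssec{2.7. The point $\lambda=\infty$}
Here $\Theta\notin B$, because $\F^{1,n+1}=\C e\subset\ker\nabla$. The space $H^1(\fg;\F)$ has the basis $\chi,e^*$. Since $\chi(\ker e^*)\subset\im\Delta\subset B$, we have $\chi\equiv\pm e^*\otimes\Theta$ modulo $B$.

This cocycle is not a coboundary in $\F/B$, which is zero in bidegree $(0,0)$. Its cocycle identity on $(f,e)$ shows that $M_f\Theta\in B$ for $f\in\ker e^*$. Also $M_e\Theta=0$ by bidegree. So $\Theta$ is invariant modulo $B$. By \eqref{ex2}, $H^1(\fg;B)$ has a basis of two classes: the image of $\Theta$, of bidegree $(0,n)$, and $e^*$, of bidegree $(0,-n)$.

By \eqref{H1m}, the first gives a nonzero class $N\in H$. The second maps to a nonzero multiple of $e^*\wedge D$, as for $\lambda=1$. By \eqref{H1m}, only $\Theta^*$ can kill it. For $n\ge3$, \eqref{top} gives $\delta\Theta^*\neq0$. So $N$ and $e^*\wedge D$ form a basis of $H$.

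For $n=2$, $F=\wt{\Theta^*}$ is an $\fm$-valued cocycle by Lemma 2.3(3). By Lemma 2.3(4), its class does not come from $H^1(\fg;\fg)$. Hence its image in $H^1(\fg;B)$ is a nonzero multiple of $e^*$, and $e^*\wedge D$ is trivial. By bidegree, $F(\ker e^*)\subset\C[q]$, so the cocycle $C=e^*\wedge F$ takes values in $\fg$. Its symbol is nonzero on the commuting pair $(e,\Theta)$, so $\rho(C)\neq0$. By Proposition 2.5, $N$ and $C$ form a basis.

\ssec{2.8. Integration}
The basis classes are bihomogeneous, and $\fsl(n)$ acts trivially on $H$. This proves the first claim of heading 3).

The cocycle $M$ integrates by construction, and the Moyal cocycle integrates to the Moyal bracket. If $C$ is odd, then $\hbar^2=0$ and there is nothing to check. At $\lambda=-1$ we have $C(C(\cdot,\cdot),\cdot)=0$. In the remaining cases $e$ is even, and the new bracket is that of the semidirect sum $\ker e^*\rtimes\C e$, with $e$ acting by $\ad e+\hbar D$ or $\ad e+\hbar F$.

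Let $\lambda\ne\infty$. As $M$ and $C$ integrate separately, the first obstruction for $kM+lC$ is the class of $2kl[M,C]$, where $[\cdot,\cdot]$ is the Nijenhuis--Richardson bracket. The operator $i_z$ is a derivation of this bracket, and $i_zC=0$ in every row of the table. By \eqref{izM},
\[
i_z[M,C]=\pm[\ad w,C]=\nu\, C .
\]
Here $\nu\ne0$, because $C$ has nonzero bidegree and $z$-weight $0$. If $[M,C]=\delta\psi$, take $\psi$ of the same bidegree. Then $L_z\psi=0$, so $\nu C=-\delta i_z\psi$, a contradiction. Hence $kl=0$. The theorem is proved. \qed

\section{Deformations of $\fh(2n|m)$}

\ssec{3.1. The answer}
Let $n\ge1$, $m\ge0$ and $V=U\oplus W$. Here $U=\langle p_i,q_i\rangle_{i\le n}$ is even, $W=\langle\theta_1,\dots,\theta_m\rangle$ is odd, and $\{p_i,q_j\}=\{\theta_i,\theta_j\}=\delta_{ij}$. In this section $\F=\fpo(2n|m)$ is the Poisson superalgebra of polynomials, and $\fh=\fh(2n|m)=\F/\C$. Polynomials and differential forms of total degree $k$ are given degree $k-2$. So $\fh_-=V$, and we put $\fp=\fh_{\ge0}$. We write $p,q$ for $p_1,q_1$.

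The Moyal bracket has the form $\{f,g\}+\hbar P^3(f,g)+\cdots$, where $P$ is the Poisson bidifferential operator. It deforms $\F$ and, since constants stay central, also $\fh$. The \emph{Moyal cocycle} $P^3$ (Vey's cocycle) is nontrivial on both. Indeed, an $\fsp(2n)$-invariant primitive of degree $-4$ would kill every $S^kU$, whereas $P^3(q^3,p^4)$ is a nonzero multiple of $p$.

\begin{Theorem}
The Moyal cocycle is a basis of $H^2(\fpo(2n|m);\fpo(2n|m))$. It is also a basis of $H^2(\fh;\fh)$, with three exceptions. For $(2n|m)=(2|2)$ this space has superdimension $(2|0)$, and the extra class integrates to the family $\fb_\lambda(2)$. For $(2|1)$ and $(2|3)$ it has superdimension $(1|1)$.
\end{Theorem}

\ssec{3.2. Preparations}
Let $\Omega^i$ be the module of $i$-forms, with fibre the super exterior power $\Lambda^iV$. By the Poincar\'e lemma, $0\to\fh\xrightarrow{d}\Omega^1\to\Omega^2\to\Omega^3$ is exact. Let $\rho:H^2(\fh;\fh)\to H^2(\fh;\Omega^1)$ be the induced map. As in sec.~2.4,
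\begin{equation}\label{boundh}
\dim H^2(\fh;\fh)\le\dim H^0(\fp;\Lambda^3V)+\dim H^1(\fp;\Lambda^2V)+\rk\rho .
\end{equation}

Put $\fr=\fsp(2n)\oplus\mathfrak o(m)$ and choose cocycles as in sec.~A.2. We may assume that $O(m)$ acts on a cocycle trivially (\emph{type} $+$) or by the determinant (\emph{type} $-$). The spaces $P_{k,j}=S^kU\otimes\Lambda^jW$ are irreducible, self-dual and pairwise non-isomorphic under $Sp(2n)\times O(m)$. The Hodge star $*$ identifies $P_{k,j}\otimes\det$ with $P_{k,m-j}$.

Put $Q=P_{1,1}$. Then \emph{$\fp$ is generated by $P_{2,0}$, $Q$ and $P_{3,0}$}. Indeed, $\{P_{3,0},P_{k,0}\}=P_{k+1,0}$ for $k\geq1$, and $\{q\theta_1,p^{k+1}\theta_2\cdots\theta_j\}$ is a nonzero element of $P_{k,j}$.

\begin{Lemma}
For $r\ge2$, a flat $r$-cochain with values in closed $1$-forms equals $d\psi$ for a unique flat $\F$-valued cochain $\psi$.
\end{Lemma}

\begin{proof}
A flat cochain is a polydifferential operator with constant coefficients, say $\sum dx\,\omega_x$, where $x$ runs over the coordinates. Such operators $\omega_x$ form a polynomial superalgebra. Let $s_x$ be the sum of the operators $\pa_x$ over the $r$ arguments. Closedness gives $s_p\omega_x=s_x\omega_p$. As $s_p$ and $s_q$ are independent even variables, $\omega_p=s_p\psi$ for some $\psi$. Then $\omega_x=s_x\psi$ for all $x$.

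An operator with constant coefficients and constant values is zero. This gives uniqueness and skew-symmetry. Applied to $\psi(v,\dots)$ with $v\in\C\oplus V$, it shows that $\psi$ is a flat cochain on $\fh$.
\end{proof}

\ssec{3.3. The upper bound}
\emph{Step 1: $H^1(\fp;\C)=0$ and $\dim H^2(\fp;\C)\le1$.} An invariant functional kills the generators, which proves the first claim.

A $2$-cocycle $\omega$ can pair $Q$ with $Q$ in type $+$, or with $P_{1,m-1}$ in type $-$. The first pairing is antisymmetric, whereas cochains are symmetric on odd elements. The second occurs for $m\geq2$, and it is removed by the coboundary of the coefficient of $\theta_1\cdots\theta_m$. So let $Q\subset\Rad\omega$. For $m\geq1$, the element $q\theta_1$ commutes with $q^3$, and its bracket with $p^4\theta_2\cdots\theta_m$ is a nonzero multiple of $p^3\theta_1\cdots\theta_m$. Hence $\omega(P_{3,0},P_{3,m})=0$. Only the constant on $P_{3,0}\times P_{3,0}$ remains.

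Thus $P^3$ spans $H^2(\fh;\F)$. As a module over itself, $\F$ is coinduced from the trivial module over $\C\oplus\fp$. So $H^2(\F;\F)=H^2(\fp;\C)\oplus H^1(\fp;\C)$, which proves the claim about $\fpo$.

\smallskip
\emph{Step 2: $H^0(\fp;\Lambda^3V)$ is a line for $(2|1)$ and is zero otherwise.} Put $\omega_U=\sum dp_i\,dq_i$. Nonzero $\fr$-invariants exist only for $m=1$, and they are $\alpha\,\omega_U\,d\theta+\beta\,d\theta^3$. Invariance under $u\theta\in Q$ amounts to two conditions. One fixes a nonzero ratio $\alpha:\beta$. The other is $\alpha\,\omega_U\,du=0$, which for $\alpha\ne0$ means $n=1$.

\smallskip
\emph{Step 3: $H^1(\fp;\Lambda^2V)$ is at most a line for $(2|2)$ and is zero otherwise.} We have $\Lambda^2V=\Lambda^2U\oplus(U\otimes W)\oplus S^2W$. The traceless parts of the outer summands do not occur in $\fp$. Hence
\begin{equation}\label{supp}
\text{an invariant map $\fp\to\Lambda^2V$ lives on $Q$ (type $+$) or on $P_{1,m-1}\oplus P_{0,m}$ (type $-$).}
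\end{equation}
So a $1$-cocycle is determined by its restriction to $Q$. In type $+$ it is a multiple of $\delta\omega_U$. In type $-$ we need $m=2$, and the restriction is a multiple of $u\theta\mapsto du\,d(*\theta)$. For $n\ge2$, the coboundary of this map on $(p_1\theta_1,p_2\theta_2)$ is $\pm2\,dp_1dp_2\ne0$.

\smallskip
\emph{Step 4: $\rk\rho\le2$ for $(2|3)$, and $\rk\rho\le1$ otherwise.} Let $\omega\in Z^2(\fp;V)$ be the symbol of an $\fh$-valued cocycle. If $d\wt\omega=0$, Lemma 3.2 gives $\wt\omega=d\psi$, and $\delta\psi=0$ by uniqueness. By Step 1, the class of $\omega$ is then a multiple of $\rho(P^3)$.

Otherwise $d\wt\omega=\delta\wt\gamma$ for a nonzero invariant map $\gamma:\fp\to\Lambda^2V$ of the same degree and type. The degree of $\omega$ is negative, since $V$ has degree $-1$. By \eqref{supp}, $m\ge3$, the type is $-$, and $\omega$ pairs polynomials whose total degrees add up to $m+1$. Now $\fr$ is semisimple, so $\fr\subset\Rad\omega$.

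In type $-$, the module $P_{3,0}$ can be paired into $V$ only with $P_{k,j}$ where $j\ge m-1$. The degrees exclude this, so $P_{3,0}\subset\Rad\omega$. Thus $\omega$ is determined by two constants:
\[
\omega(u\theta,\eta)=\alpha\,u\,{*}(\theta\eta),\qquad \omega(u\theta,v\zeta)=\beta\,\{u,v\}\,{*}(\theta\zeta),
\]
where $u,v\in U$, $\theta\in W$, $\eta\in\Lambda^{m-1}W$ and $\zeta\in\Lambda^{m-2}W$.

If $m\ge4$, subtract a multiple of the coboundary of $*:P_{0,m-1}\to W$ to make $\alpha=0$. The cocycle identity on $(p\theta_1,\ q\theta_2,\ \theta_2\cdots\theta_m)$ then reads $\beta\theta_2=0$.

If $m=3$, then $\alpha=0$ because $\eta\in\fr$. If also $n\ge2$, the identity on $(p_1\theta_1,\ q_1\theta_2,\ p_2\theta_3)$ reads $\beta p_2=0$.

\smallskip
By \eqref{boundh}, $\dim H^2(\fh;\fh)\le2$ in the three exceptional superdimensions, and $\dim H^2(\fh;\fh)=1$ in all others.

\ssec{3.4. The extra classes}
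For $(2|2)$ the extra class is $M$, by sec.~2.6.

For $(2|1)$, Step 2 gives an odd, closed, $\fh$-invariant $3$-form of degree $1$. (It is $(\text{symplectic form})^{3/2}$, an instance of Sergeev's super Pfaffian.) Two connecting maps send it to $H^2(\fh;\fh)$. Both are injective in degree $1$, since $H^0(\fp;\Lambda^2V)$ and $H^1(\fp;V)$ vanish in positive degrees.

For $(2|3)$, define an odd cochain $\omega\in C^2(\fp;V)$ of degree $-1$ as follows. Put $\omega(y,x)=\{*y,x\}$ for $y\in P_{0,2}$ and $x$ quadratic, and let $\omega$ vanish when both arguments lie in $P_{2,0}\oplus Q$. On $P_{0,2}$ this is the vector product up to sign, so it is skew. Put $\pa_i=\pa_{\theta_i}$ and $\pi=dp\,dq\,\pa_1\pa_2\pa_3$. This is a flat $1$-cochain with closed values. We claim that $d\wt\omega=\pm\delta\pi$.

Both sides are flat and $\fr$-invariant, and their symbols pair quadratic with cubic polynomials. So it suffices to contract them with $x\in\fr$ and with $x=p\theta_1$. For $x\in\fr$ both contractions vanish, since $i_x\wt\omega$ is zero or $g\mapsto d\{*x,g\}$. For $x=p\theta_1$, evaluation at the origin gives
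\[
i_x\wt\omega=\pm dp\,\pa_2\pa_3,\qquad i_x\delta\pi=L_x\pi=dp\,(\pm dq\,\pa_q\pm d\theta_1\,\pa_1)\,\pa_2\pa_3 .
\]
The values of $L_x\pi$ are closed. This fixes the relative sign and gives $L_x\pi=\pm d\circ i_x\wt\omega$, proving the claim.

Hence $\delta\wt\omega$ has closed values, and by Lemma 3.2 it equals $d\psi$ with $\psi$ flat of degree $-1$. The fibre of $\F$ has degree $-2$, so $\psi=0$ and $\omega$ is a cocycle. Since $\pi$ has closed values, the claim puts the class of $\omega$ in the image of $\rho$. The invariant $1$-cochains $\fp\to V$ of degree $-1$ are the multiples of $*:P_{0,2}\to W$. The coboundary of $*$ is nonzero on $(p\theta_1,q\theta_2)$, where $\omega$ vanishes. So $\omega$ is nontrivial. The theorem is proved. \qed

\section{Appendix: Background}

Here $\fg=\bigoplus_{i\ge-2}\fg_i=\fg_-\oplus\fp$ is one of the algebras above. Its components are finite-dimensional, and the centralizer of $\fg_-$ lies in $\fg_-$. In secs.~A.2 and A.3, cochains are finite sums of homogeneous ones.

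\ssec{A.1. The radical}
Let $\delta$ be the Chevalley--Eilenberg differential. Cartan's formulas are $L_x=[\delta,i_x]$ and $i_{[x,y]}=\pm[L_x,i_y]$. They show that, for any cocycle $\omega$, the space $\Rad\omega=\{x\mid i_x\omega=0\}$ is a subalgebra and $\omega$ is invariant under it.

\ssec{A.2. Invariant representatives}
Let $\fr$ be a reductive Lie subalgebra of degree $0$, acting semisimply on the algebra and on the coefficients. Every class in $H^1$ or $H^2$ has an $\fr$-invariant representative whose radical contains $[\fr,\fr]$. An invariant coboundary has an invariant primitive. These are the usual consequences of complete reducibility, the Hochschild--Serre spectral sequence and Whitehead's lemmas \cite{HS,F}.

\ssec{A.3. Symbols and flat cochains}
Shapiro's lemma \cite{F} says that the cohomology of an algebra with coefficients in a module coinduced from a subalgebra is the cohomology of that subalgebra with coefficients in the original module. The isomorphism is restriction followed by evaluation.

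Let $T$ be $\F$ or $\fm$ over $\fb_\lambda(n)$, or $\F$ or $\Omega^i$ over $\fh$. Evaluation at the origin is a $\fp$-map from $T$ to its \emph{fibre} $T(0)$. It induces a map from $T$ to the graded module coinduced from $T(0)$. This map is injective, because every nonzero submodule contains a $\fg_-$-invariant, that is, a constant tensor. It is bijective, because the graded dimensions agree by the Poincar\'e--Birkhoff--Witt theorem. So
\[
H^*(\fg;T)\simeq H^*(\fp;T(0)).
\]
The \emph{symbol} of a cochain is its restriction to $\fp$, evaluated at the origin.

A cochain is \emph{flat} if it is killed by $i_x$ and $L_x$ for all $x\in\fg_-$. As $T$ is cofree over $U(\fg_-)$, every cochain $\omega$ on $\fp$ is the symbol of a unique flat cochain $\wt\omega$, and $\delta\wt\omega=\wt{\delta\omega}$. Contraction with an element of $\fg_0$ preserves flatness.

\ssec{A.4. Homogeneous cochains suffice}
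\begin{Lemma}
If homogeneous classes in $H^2(\fg;\fg)$ occur in only finitely many degrees, then $H^2(\fg;\fg)$ is the direct sum of its homogeneous parts.
\end{Lemma}

\begin{proof}
The graded dual of $\fg$ has finite-dimensional $\fg_-$-coinvariants, so it is finitely generated over the Noetherian ring $U(\fg_-)$. Hence $H^1(\fg_-;\fg)$ is finite-dimensional.

A cocycle is a pointwise finite sum $\sum Z_d$ of homogeneous cocycles, and $Z_d=\delta\phi_d$ for large $|d|$. We must make $\sum\phi_d$ pointwise finite. As $d\to-\infty$ this is automatic. For large positive $d$, the cocycle $Z_d$ vanishes on $\fg_-\times\fg_-$. So, after subtracting an inner derivation, $\phi_d(\fg_-)=0$.

Fix $r$. For large $d$ we have $Z_d(\fg_-,\fg_{\le r})=0$, and so $[x,\phi_dy]=\pm\phi_d[x,y]$ for $x\in\fg_-$ and $y\in\fg_{\le r}$. By induction on the degree of $y$, the element $\phi_dy$ centralizes $\fg_-$. It has nonnegative degree, so it is zero.
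\end{proof}

For $\fb_\lambda(n)$ each degree contains finitely many bidegrees, since $0\le j\le n+1$.

\end{document}
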